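# Decay versus growth in the inverse scattering method for the matrix Ablowitz–Ladik lattice and derivative NLS lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which scattering data give localized solutions of the matrix Ablowitz–Ladik lattice. No reduction is imposed, the reflection coefficients $\rho,\bar\rho$ are smooth and of any size, and the poles have any order. The reconstructed potentials decrease rapidly if and only if $\det(I+\bar\rho\rho)\neq0$ on the unit circle and two explicit finite matrices are invertible. If only the matrix condition fails, the potentials are not even polynomially bounded. The same alternative holds for large time along every ray that avoids the velocities of the solitons and of the radiation. Tsuchida's necessary conditions for multisoliton solutions turn out to be sufficient, but their expected extension to nonzero reflection is false. The criterion also applies to the space-discrete Gerdjikov–Ivanov and Kaup–Newell systems.

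## 1 Introduction

The inverse scattering method of Zakharov and Shabat [1] and of Ablowitz, Kaup, Newell and Segur [2] reduces the nonlinear Schrödinger (NLS) system to linear equations. Ablowitz and Ladik [3] found its lattice counterpart, which Gerdjikov and Ivanov [4] extended to matrix potentials. Tsuchida [5] simplified the matrix theory and showed that the same Gel'fand–Levitan–Marchenko (GLM) equations also solve two derivative NLS lattices. These equations are normalized at $n=+\infty$, and nothing in them guarantees decay at the other end.

For reflectionless data with simple poles $\mu_j,\bar\mu_k$ and norming matrices $C_j,\bar C_k$, Theorem 3.4 of [5] gives three necessary conditions for a localized multisoliton solution:
$$
\sum_j\operatorname{rank}C_j=\sum_k\operatorname{rank}\bar C_k,\qquad
\det\left[\frac{C_j^{(r)}\bar C_k^{(c)}}{\bar\mu_k-\mu_j}\right]\ne0,\qquad
\det\left[\frac{\bar C_k^{(r)}C_j^{(c)}}{\mu_j^{-1}-\bar\mu_k^{-1}}\right]\ne0. \tag{1.1}
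$$
The superscripts select maximal independent sets of rows or columns. In section 5 of [5], these conditions are expected to persist when reflection is present. It is also remarked in [5] that proper soliton collisions require similar conditions on subsets of the data.

This paper has two aims. The first is to replace (1.1) by a condition that is necessary and sufficient, with reflection and with poles of any order. It shows that the expectation just mentioned fails, even for potentials supported on two sites. The second aim is to find out what happens when the condition is violated. If $\det(I+\bar\rho\rho)\ne0$, the GLM equations produce either rapid decay or superpolynomial growth, with nothing in between. We prove this as $n\to-\infty$ (Theorem 3.3) and along rays as $t\to+\infty$ (Theorem 3.4). The latter theorem identifies the subsets of the data that matter for collisions.

Several earlier results are related to ours. For first-order systems on the line whose leading matrix has distinct eigenvalues, the constraints on the scattering data involve winding numbers [6, 7]. Demontis and van der Mee [8] characterized the data of the continuous AKNS system in terms of Marchenko kernels. On the lattice, poles of higher order were described by matrix triplets in [9], and by Aktosun and Ercan [10] for the scalar Kaup–Newell system. Under unitary reductions and without bound states, recent work gives a Baxter-type decay theorem [11] and a matrix inversion theorem on the whole lattice [12]. To our knowledge, neither the alternative above nor a complete criterion for the nonreduced matrix lattice has been obtained before.

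We use two familiar ideas. One is to pass from right to left Jost solutions by a factorization on the spectrum, as in [6, 13]. The other is the null-pole coupling matrix of rational interpolation [14], to which our finite matrices reduce in the reflectionless case.

In section 2, we set up the GLM equations and the direct problem. In section 3, we derive the criterion, prove both alternatives from a single estimate, and give the counterexamples. Section 4 treats the derivative NLS lattices, and section 5 contains concluding remarks.

## 2 Inverse scattering method for the Ablowitz–Ladik lattice

### 2.1 Jost solutions

The matrix Ablowitz–Ladik lattice for $l\times l$ matrices $Q_n,R_n$ is
$$
\begin{aligned}
&Q_{n,t}-aQ_{n+1}+bQ_{n-1}+(a-b)Q_n+aQ_nR_nQ_{n+1}-bQ_{n-1}R_nQ_n=O,\\
&R_{n,t}-bR_{n+1}+aR_{n-1}+(b-a)R_n+bR_nQ_nR_{n+1}-aR_{n-1}Q_nR_n=O.
\end{aligned}\tag{2.1}
$$
Its eigenvalue problem is
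$$
Z_n=L_nZ_{n+1},\qquad L_n=\begin{bmatrix}I&Q_n\\ \mu^{-1}R_n&\mu^{-1}I\end{bmatrix}.\tag{2.2}
$$

We write $|\cdot|$ for the matrix norm and $*$ for entrywise complex conjugation. An overbar is only a label. Let $W$ be the Wiener algebra of matrix functions $f=\sum f[k]\mu^k$ on the unit circle $\mathbb T$, with $\|f\|=\sum|f[k]|$. The subalgebras $W_+$ and $W_-$ contain only powers $k\ge0$ and $k\le0$, respectively. We put $\iota_1=[I\ \ O]^T$ and $\iota_2=[O\ \ I]^T$, and we denote the blocks of a $2l\times l$ matrix $X_n$ by $X_{1,n},X_{2,n}$. A sequence is *rapidly decreasing* if it is $O(|n|^{-k})$ for every $k$.

Suppose that the potentials are summable and that $\det(I-Q_nR_n)\ne0$ for all $n$. If $Z_n\in W$ solves (2.2), then $\operatorname{diag}(I,\mu^{-n}I)Z_n$ obeys a recursion whose matrix differs from the identity by the blocks $\mu^{n+1}Q_n$ and $\mu^{-n-1}R_n$. It therefore has limits in $W$ as $n\to\pm\infty$. Either limit can be prescribed, and it determines $Z_n$.

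Let $X_n$ and $\mu^nY_n$ be the solutions with limits $\iota_1$ and $\iota_2$ at $+\infty$. Let $\phi_n$ and $\mu^n\bar\phi_n$ be those with limits $\iota_1$ and $-\iota_2$ at $-\infty$. Each pair is a fundamental system on $\mathbb T$, and
$$
\phi_n=X_nA+\mu^nY_nB,\qquad \bar\phi_n=\mu^{-n}X_n\bar B-Y_n\bar A.\tag{2.3}
$$

We use the following facts from subsections 3.2 and 3.3 of [5].

- $Y_n,\phi_n,A\in W_+$ and $X_n,\bar\phi_n,\bar A\in W_-$. The matrices $A(0)$ and $\bar A(\infty)$ are invertible.
- There is an $l\times2l$ adjoint Jost solution $\psi\in W_+$ with $\psi\phi_0=A$ and $\psi Y_0=O$. Both $\psi$ and $Y_0$ have rank $l$ for $0<|\mu|<1$.

We call the potentials *regular* if, in addition, they are rapidly decreasing and $A,\bar A$ are invertible on $\mathbb T$. This is the setting of [5]. The limits above then exist in every polynomially weighted Wiener norm, so $A,B,\bar A,\bar B$ are smooth.

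### 2.2 Gel'fand–Levitan–Marchenko equations

A *data set* $S$ consists of two $l\times l$ functions $\rho,\bar\rho\in C^\infty(\mathbb T)$ and two triplets $(U,\Lambda,V)$ and $(\bar U,\bar\Lambda,\bar V)$, taken up to similarity. The square matrices $\Lambda,\bar\Lambda$ have sizes $N,\bar N\ge0$ and spectra in $0<|\lambda|<1$. The triplets are minimal: the columns of the matrices $\Lambda^kV$, $k\ge0$, span $\mathbb C^N$, as do the rows of the matrices $U\Lambda^k$, and likewise with bars. The GLM kernels are
$$
F(m)=\rho[-m-1]-U\Lambda^mV,\qquad \bar F(m)=\bar\rho[m+1]+\bar U\bar\Lambda^m\bar V.\tag{2.4}
$$
The simple poles of [5] correspond to $\Lambda=\bigoplus\mu_jI$ and $\bar\Lambda=\bigoplus\bar\mu_k^{-1}I$, with rank factorizations $C_j=U_jV_j$ and $\bar\mu_k^{-2}\bar C_k=\bar U_k\bar V_k$. Thus our $N$ and $\bar N$ are the two sums of ranks in (1.1).

Put
$$
\mathcal F_n=\sum_{k\ge0}F(n+k)\mu^{-k-1},\qquad \bar{\mathcal F}_n=\sum_{k\ge0}\bar F(n+k)\mu^{k+1},\tag{2.5}
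$$
and let $\mathcal N_n$ be the space of pairs of row vectors satisfying
$$
x\in W_-,\qquad y\in W_+,\qquad x+y\mathcal F_n\in W_+,\qquad y-x\bar{\mathcal F}_n\in W_-.\tag{2.6}
$$
A *normalized solution* is a pair of $2l\times l$ functions $(X_n,Y_n)$ whose rows lie in $\mathcal N_n$, with $X_n(\infty)=\iota_1$ and $Y_n(0)=\iota_2$. Written coefficientwise, these are exactly the GLM equations of [5]. The potentials are reconstructed as
$$
Q_n=Y_{1,n}[1],\qquad R_n=X_{2,n}[-1].\tag{2.7}
$$

Hankel operators with symbols in $W$ are compact, so the Fredholm alternative applies. The normalized solution exists and is unique unless $\mathcal N_n$ contains a nonzero pair with $x(\infty)=y(0)=0$. In that case we call the site $n$ *singular*. At a nonsingular site, every element of $\mathcal N_n$ equals $[x(\infty)\ \ y(0)]\,(X_n,Y_n)$.

Everything is symmetric under $\mu\to\mu^{-1}$, $x\leftrightarrow y$, $Q\leftrightarrow R$, $\rho\leftrightarrow-\bar\rho$, together with the exchange of the two blocks and of the two triplets. We call this the *mirror symmetry*.

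Growth will be measured by
$$
M_n=\sum_{j\ge n}\bigl(|Q_j|^2+|R_j|^2\bigr).
$$

**Lemma 2.1.** *All sufficiently large sites are nonsingular, and $\|X_j-\iota_1\|+\|Y_j-\iota_2\|$ decreases rapidly as $j\to+\infty$. If all sites $j\ge n$ are nonsingular, then*
$$
X_j=L_jX_{j+1},\qquad Y_j=\mu L_jY_{j+1}\qquad(j\ge n),\tag{2.8}
$$
$$
|X_n[-k]|+|Y_n[k]|\le 2^{k+2}(1+M_n)^k\qquad(k\ge0).\tag{2.9}
$$

*Proof.* The first assertion follows from the Neumann series, because $\|\mathcal F_j\|+\|\bar{\mathcal F}_j\|$ decreases rapidly.

We have $\mu\mathcal F_j=F(j)+\mathcal F_{j+1}$ and $\mu^{-1}\bar{\mathcal F}_j=\bar F(j)+\bar{\mathcal F}_{j+1}$. Hence, for $(x,y)\in\mathcal N_j$,
$$
y(0)=0\ \Rightarrow\ (x,\mu^{-1}y)\in\mathcal N_{j+1},\qquad x(\infty)=0\ \Rightarrow\ (\mu x,y)\in\mathcal N_{j+1}.\tag{2.10}
$$
Apply these rules to the first and second block rows of $(X_j,Y_j)$, respectively. The values at $\infty$ and $0$ become $[I\ \ Q_j]$ and $[R_j\ \ I]$. This proves (2.8).

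It follows that $X_n=\lim_{m\to\infty}L_n\cdots L_m\iota_1$. Each term in the expansion of $X_{1,n}$ is a product of factors $\mu^{-d}Q_jR_{j+d}$ with $d\ge1$. In $X_{2,n}$, such a product is preceded by one factor $\mu^{-d}R_{n+d-1}$. Now $\sum_{j\ge n}|Q_j||R_{j+d}|\le M_n$ and $|R_{n+d-1}|\le1+M_n$, and $k$ has at most $2^k$ compositions. Together with the mirror argument, this gives (2.9). $\square$

**Lemma 2.2.** *Suppose that normalized solutions exist at all sites and satisfy (2.8). Then no site is singular if and only if $\det(I-Q_nR_n)\ne0$ for all $n$.*

*Proof.* Let $\Omega_n$ be the value at $\infty$ of $Y_n-\mu^{-1}X_n\bar{\mathcal F}_{n-1}\in W_-$. By (2.8), this function equals
$$
\mu L_n\bigl(Y_{n+1}-\mu^{-2}X_{n+1}\bar{\mathcal F}_{n-1}\bigr).
$$
The expression in parentheses lies in $W_-$ and has the value $\Omega_{n+1}$ at $\infty$. Comparing coefficients, we get $\Omega_{1,n+1}=-Q_n\Omega_{2,n+1}$ and
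$$
\Omega_{2,n}=(I-R_nQ_n)\Omega_{2,n+1}.
$$
Moreover, $\Omega_{2,n}\to I$ as $n\to+\infty$.

Suppose that the site $n+1$ is nonsingular. By (2.10), an element of $\mathcal N_n$ with $x(\infty)=y(0)=0$ has the form $(uX_{2,n+1},\mu uY_{2,n+1})$ for a constant row $u$. Such a pair satisfies (2.6) exactly when $u\Omega_{2,n+1}=0$. Thus the site $n$ is nonsingular if and only if $\Omega_{2,n+1}$ is invertible. Downward induction completes the proof. $\square$

### 2.3 The direct problem

Put $G=I+\bar\rho\rho$ and $\bar G=I+\rho\bar\rho$. We call $S$ *nondegenerate* if $\det G=\det\bar G$ has no zeros on $\mathbb T$. Reflectionless data, for which $\rho=\bar\rho=O$, are always nondegenerate.

**Proposition 2.3.**

(i) *Every pair of regular potentials is reconstructed from a data set without singular sites.*

(ii) *Suppose that $S$ has no singular sites and yields summable potentials. Then $A,\bar A$ are invertible on $\mathbb T$, the set $S$ is nondegenerate, and $S$ is determined by the potentials.*

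*Proof.* (i) We extend the derivation in [5] to poles of any order. Put $\rho=BA^{-1}$ and $\bar\rho=\bar B\bar A^{-1}$. The function $\phi_0A^{-1}$ has finitely many poles in the disk, none of them at $0$, and $\psi\phi_0A^{-1}=I$.

Near a pole, choose a holomorphic right inverse $Z$ of $\psi$. Since the columns of $Y_0$ form a basis of $\ker\psi$, we have $\phi_0A^{-1}=Z+Y_0g$ with $g$ meromorphic. Let $U(\mu-\Lambda)^{-1}V$ be a minimal realization of the sum of the principal parts of these functions $g$.

Then $\phi_nA^{-1}-\mu^nY_nU(\mu-\Lambda)^{-1}V$ is holomorphic in the punctured disk for $n=0$, and hence for all $n$ by (2.2). Therefore
$$
\phi_nA^{-1}-Y_nU\Lambda^n(\mu-\Lambda)^{-1}V\tag{2.11}
$$
is holomorphic in the whole disk. By (2.3), it equals $X_n+Y_n\mathcal F_n$ modulo $W_+$. This and its mirror image give (2.6), and Lemma 2.2 applies.

(ii) By Lemmas 2.1 and 2.2, the normalized solutions are the Jost solutions. Put $d(\mu)=\det(\mu-\Lambda)$. By (2.6), the solution $d\,(X_n+\mu^nY_n\rho)$ of (2.2) lies in $W_+$. Its lower block, multiplied by $\mu^{-n}$, lies in $\mu^{-n}W_+$, so its limit as $n\to-\infty$ is zero. The solution thus equals $\phi_n\chi$ for some $\chi\in W$, and (2.3) gives
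$$
dI=A\chi,\qquad d\rho=B\chi .
$$
Hence $A$ is invertible on $\mathbb T$ and $\rho=BA^{-1}$. The same holds with bars. Nondegeneracy follows from
$$
\bigl[\phi_0A^{-1}\ \ \ -\bar\phi_0\bar A^{-1}\bigr]=\bigl[X_0\ \ Y_0\bigr]\begin{bmatrix}I&-\bar\rho\\ \rho&I\end{bmatrix}.
$$
Finally, (2.11) is holomorphic and $Y_0$ has rank $l$. This determines $U(\mu-\Lambda)^{-1}V$, and hence the minimal triplet. The barred triplet is determined in the same way. $\square$

## 3 Decay and growth of the solutions

### 3.1 Admissible data

For a column vector $g\in W_+^l$, put $\mathcal Cg=\sum_{k\ge0}\Lambda^kVg[k]$. Then
$$
(\mu-\Lambda)^{-1}(Vg-\mathcal Cg)\in W_+.\tag{3.1}
$$
There are $l\times l$ matrix polynomials $\Theta,\Theta'$, both with determinant $\det(\mu-\Lambda)$, such that
$$
\Theta W_+^l=\ker\mathcal C,\qquad \Theta'^{-1}W_+^l=W_+^l+U(\mu-\Lambda)^{-1}\mathbb C^N.\tag{3.2}
$$
To see this, first replace $W_+$ by $\mathbb C[\mu]$. The right-hand sides are then finitely generated torsion-free modules of rank $l$, hence free. Take their bases as the columns of $\Theta$ and $\Theta'^{-1}$. By minimality, the quotient of $\mathbb C[\mu]^l$ by the first module is $\mathbb C^N$ with $\mu$ acting as $\Lambda$, and so is the quotient of the second module by $\mathbb C[\mu]^l$. This gives the determinants after normalization. Then (3.2) follows from $W_+=\mathbb C[\mu]+\det(\mu-\Lambda)W_+$.

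The barred triplet gives polynomials $\bar\Theta,\bar\Theta'$ in $\mu^{-1}$ in the same way.

We use the Gohberg–Krein factorization theorem [15]. It states that a smooth invertible matrix function on $\mathbb T$ can be written as $H_-\operatorname{diag}(\mu^{\kappa_i})H_+$, where $H_\pm$ and their inverses are smooth and lie in $W_\pm$. The integers $\kappa_i$, called the partial indices, are unique up to order. For nondegenerate $S$, we can thus write
$$
\bar\Theta'G\Theta=H_-DH_+,\qquad \Theta'\bar G\bar\Theta=\bar H_+\bar D\bar H_-,\tag{3.3}
$$
with $D=\operatorname{diag}(\mu^{\kappa_i})$ and $\bar D=\operatorname{diag}(\mu^{-\bar\kappa_i})$. If $w$ is the winding number of $\det G$, then
$$
\sum_i\kappa_i=-\sum_i\bar\kappa_i=w+N-\bar N.\tag{3.4}
$$
We call $S$ **admissible** if it is nondegenerate and $D=\bar D=I$.

Once $G$ and $\bar G$ have been factorized, admissibility is a finite condition on the triplets. Write $G=G_-\operatorname{diag}(\mu^{\nu_i})G_+$. Let $v_i$ be the $i$-th column and $\bar u_i$ the $i$-th row, respectively, of
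$$
\sum_{k\ge0}\Lambda^kV\,G_+^{-1}[k]\qquad\text{and}\qquad\sum_{k\ge0}G_-^{-1}[-k]\,\bar U\bar\Lambda^k .
$$
Define
$$
\mathcal P=\begin{bmatrix}\Xi&\Xi'\\ \Xi''&O\end{bmatrix},\qquad \Xi=\sum_{i=1}^l\sum_{k\ge0}\Lambda^kv_i\bar u_i\bar\Lambda^{k+\nu_i}.\tag{3.5}
$$
Here $\Xi'$ has the columns $\Lambda^kv_i$ with $0\le k<-\nu_i$, and $\Xi''$ has the rows $\bar u_i\bar\Lambda^k$ with $0\le k<\nu_i$. Let $\bar{\mathcal P}$ be the same matrix built from $\bar G(\mu^{-1})$ with the two triplets exchanged. A $0\times0$ matrix counts as invertible.

**Proposition 3.1.** *A nondegenerate data set is admissible if and only if $\mathcal P$ and $\bar{\mathcal P}$ are square and invertible.*

*Proof.* Since $\sum\nu_i=w$, the matrix $\mathcal P$ is square exactly when $\sum\kappa_i=0$. By the mirror symmetry, it is enough to show that $\mathcal P$ is injective exactly when all $\kappa_i\ge0$.

Some $\kappa_i$ is negative if and only if $\bar\Theta'G\Theta$ maps a nonzero vector of $W_+^l$ into $\mu^{-1}W_-^l$. By (3.2) and its mirror image, this means that there are $0\ne f\in W_+^l$ and $\xi\in\mathbb C^{\bar N}$ with
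$$
\mathcal Cf=0,\qquad Gf-\bar U(I-\mu\bar\Lambda)^{-1}\xi\in\mu^{-1}W_-^l .
$$
For $g=G_+f$, the second condition reads $g_i[k-\nu_i]=\bar u_i\bar\Lambda^k\xi$ for all $k\ge0$. Equivalently, $\Xi''\xi=0$ and
$$
g_i[k]=\bar u_i\bar\Lambda^{k+\nu_i}\xi+\theta_{ik}\qquad(k\ge0),
$$
where $\theta_{ik}$ is free for $k<-\nu_i$ and zero otherwise. The first condition is $\sum_{i,k}\Lambda^kv_ig_i[k]=0$, that is, $\Xi\xi+\Xi'\theta=0$. By minimality, $f=0$ if and only if $(\xi,\theta)=0$. $\square$

*Remarks.*

(i) For simple poles and $\nu_i=0$, the matrix $\mathcal P$ has the blocks
$$
\frac{V_j\,G_+(\mu_j)^{-1}G_-(\bar\mu_k)^{-1}\,\bar U_k}{1-\mu_j/\bar\mu_k}.\tag{3.6}
$$
If also $\rho=\bar\rho=O$, admissibility is exactly (1.1).

(ii) In general, the rank condition in (1.1) is replaced by $\bar N-N=w$. Because $\Xi'$ must be injective and $\Xi''$ surjective, admissibility also implies
$$
N\ge\sum_i\max(-\nu_i,0),\qquad \bar N\ge\sum_i\max(\nu_i,0).
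$$
In the matrix case, reflection can therefore force bound states even when $w=0$.

### 3.2 The basic estimate

Fix a nondegenerate data set $S$ and put
$$
\Gamma=\Theta H_+^{-1},\quad \bar\Gamma=\bar\Theta\bar H_-^{-1},\quad \Delta=\bar\Theta'^{-1}H_-,\quad \sigma=\bar\Gamma^{-1}\rho\Gamma,\quad \bar\sigma=\Gamma^{-1}\bar\rho\bar\Gamma .
$$
Then $G\Gamma=\Delta D$. The function $\Delta$ is meromorphic in $|\mu|>1$, and it is holomorphic and invertible at $\infty$. By the mirror image of (3.2),
$$
\Delta=\Delta_-+\bar U(\mu^{-1}-\bar\Lambda)^{-1}T\tag{3.7}
$$
for some $\Delta_-\in W_-$ and some constant matrix $T$.

To treat large $|n|$ and large $t$ together, we consider (2.6) with the more general kernels
$$
\mathcal F=p\rho-UE(\mu-\Lambda)^{-1}V+h,\qquad
\bar{\mathcal F}=p^{-1}\bar\rho+\bar U\bar E(\mu^{-1}-\bar\Lambda)^{-1}\bar V+\bar h.\tag{3.8}
$$
Here $p$ is an invertible scalar element of $W$, and $h,\bar h\in W$. The matrices $E$ and $\bar E$ are invertible and commute with $\Lambda$ and $\bar\Lambda$, respectively. Note that (2.6) depends on $\mathcal F$ only modulo $W_+$, and on $\bar{\mathcal F}$ only modulo $W_-$.

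Let $J=1+\max_i\{|\kappa_i|,|\bar\kappa_i|\}$, and define
$$
K=\|p\|+\|p^{-1}\|,\qquad \eta=\|h\|+\|\bar h\|+|E^{-1}|+|\bar E^{-1}|,
$$
$$
\varepsilon=K^2\eta+\sum_{k\ge-J}\Bigl(|(p\sigma)[k]|+|(p^{-1}\bar\sigma)[-k]|\Bigr).\tag{3.9}
$$

**Proposition 3.2.** *There are constants $C,\varepsilon_0>0$, depending only on $S$, such that the following hold for the kernels (3.8) whenever $\varepsilon\le\varepsilon_0$.*

(i) *If $S$ is admissible, there is a unique normalized solution, and $|Y_1[1]|+|X_2[-1]|\le C\varepsilon$.*

(ii) *If $S$ is not admissible, every normalized solution satisfies*
$$
C\varepsilon\sum_{k=0}^J\bigl(|X[-k]|+|Y[k]|\bigr)\ge1 .
$$

*Proof.* Error terms are measured in $W$, with constants depending only on $S$. Let $(x,y)$ be a row solution of (2.6). Put
$$
f=\bigl(x+y(p\rho+h)\bigr)\Gamma,\qquad \bar f=\bigl(y-x(p^{-1}\bar\rho+\bar h)\bigr)\bar\Gamma,
$$
and let $m=\|x\|+\|y\|$ and $s=\|f\|+\|\bar f\|$. By (3.1) and (3.2),
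$$
f=(x+y\mathcal F)\Gamma+yUE(\mu-\Lambda)^{-1}V\Gamma\in W_+ .
$$
Likewise $\bar f\in W_-$. The term $py\rho\Gamma$ cancels in $f-\bar fp\sigma$, so
$$
x\Delta D=xG\Gamma=f-\bar fp\sigma+O(K\eta m).\tag{3.10}
$$
This and its mirror image give $m\le CKs+CK\eta m$. Hence $m=O(Ks)$ for small $\varepsilon$, and the error in (3.10) is $O(\varepsilon s)$.

Next we show that the poles of $x\Delta$ are negligible. Put $\zeta=\sum_{k\ge0}x[-k]\bar U\bar\Lambda^k$. Since $y-x\bar{\mathcal F}$ contains no positive powers,
$$
\zeta\bar E\bar\Lambda^k\bar V=(\bar f\,\bar\Gamma^{-1})[k+1]\qquad(k\ge0).
$$
Minimality gives $|\zeta\bar E|\le Cs$, so $|\zeta|\le C\varepsilon s$. By (3.7),
$$
\tilde x:=x\Delta-\zeta(\mu^{-1}-\bar\Lambda)^{-1}T=x\Delta_-+(x\bar U-\zeta)(\mu^{-1}-\bar\Lambda)^{-1}T\in W_- .
$$
The coefficients $\tilde x[0],\dots,\tilde x[-J]$ differ by $O(\varepsilon s)$ from the Taylor coefficients of $x\Delta$ at $\infty$.

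Because $\bar f\in W_-$, the coefficients of $\bar fp\sigma$ with index at least $-J$ have total norm at most $\varepsilon s$. Thus (3.10) yields
$$
\sum_{k\ge-J}\bigl|(\tilde xD-f)[k]\bigr|\le C\varepsilon s.\tag{3.11}
$$
The part of $\tilde xD$ with nonnegative powers involves only $\tilde x[0],\dots,\tilde x[-J]$. Adding the mirror inequality and absorbing $C\varepsilon s$, we obtain
$$
s\le C\sum_{k=0}^J\bigl(|x[-k]|+|y[k]|\bigr).\tag{3.12}
$$

(i) If $D=\bar D=I$, only the term $k=0$ is needed in (3.12). Then $x(\infty)=y(0)=0$ implies $s=0$, and so $m=0$. The Fredholm alternative gives existence and uniqueness.

For a row of $(X_2,Y_2)$, we have $x(\infty)=0$ and $s\le C$. The term $k=-1$ of (3.11) gives $x[-1]\Delta(\infty)=O(\varepsilon)$. Hence $|X_2[-1]|\le C\varepsilon$. The bound for $Y_1[1]$ is its mirror image.

(ii) By (3.4), one of the $\kappa_i,\bar\kappa_i$ is negative. By symmetry, assume $\kappa_i<0$. Take the combination of rows of $(X,Y)$ for which $y(0)=0$ and $x(\infty)\Delta(\infty)$ is the $i$-th unit row. The $i$-th entry of $(\tilde xD)[\kappa_i]$ is then $1+O(\varepsilon s)$, whereas $f[\kappa_i]=0$. So (3.11) gives $1\le C\varepsilon s$, and (3.12) completes the proof. $\square$

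### 3.3 Behavior at spatial infinity

The kernels (2.5) are equivalent to (3.8) with
$$
p=\mu^n,\qquad E=\Lambda^n,\qquad \bar E=\bar\Lambda^n,\qquad h=\bar h=O.
$$
Since $\sigma$ and $\bar\sigma$ are smooth, the corresponding $\varepsilon=\varepsilon_n$ decreases rapidly as $n\to-\infty$. In the reflectionless case, it decreases exponentially.

For all sufficiently negative $n$, Proposition 3.2 now applies. If $S$ is admissible, the site $n$ is nonsingular and $|Q_n|+|R_n|\le C\varepsilon_n$. If $S$ is nondegenerate, not admissible and without singular sites, then (2.9) gives
$$
C\varepsilon_n(1+M_n)^J\ge1 .
$$
Summable potentials have nondegenerate data by Proposition 2.3(ii), and their $M_n$ is bounded, so their data must be admissible. Together with Lemmas 2.1 and 2.2 and Proposition 2.3, this proves the following theorem.

**Theorem 3.3.** *Let $S$ be a data set without singular sites.*

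(i) *The potentials (2.7) are summable if and only if $S$ is admissible. In that case they are regular, and in particular rapidly decreasing.*

(ii) *If $S$ is nondegenerate but not admissible, then $M_n/|n|^k\to\infty$ as $n\to-\infty$, for every $k$. In particular, the potentials are not polynomially bounded.*

*For reflectionless data, the decay in (i) and the growth in (ii) are at least exponential. The scattering map is a bijection from the regular potentials onto the admissible data sets without singular sites.*

*Remark.* The absence of singular sites only says that the GLM equations define the potentials everywhere. The argument above shows that an admissible data set has at most finitely many singular sites. In particular, (1.1) is sufficient for exponential decay of the multisoliton formula of [5] at both ends. For a multisoliton solution without singular sites, (1.1) is already forced by subexponential growth.

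### 3.4 Time evolution

Put $\omega(\mu)=b(\mu-1)+a(1-\mu^{-1})$. Following [5], we define $S(t)$ by
$$
\rho\to\mathrm e^{t\omega}\rho,\qquad \bar\rho\to\mathrm e^{-t\omega}\bar\rho,\qquad V\to\mathrm e^{t\omega(\Lambda)}V,\qquad \bar V\to\mathrm e^{-t\omega(\bar\Lambda^{-1})}\bar V .
$$
This changes neither $G,\bar G$ nor the spaces in (3.2), so admissibility is conserved.

Proposition A.2 of [5] states that the reconstructed potentials satisfy (2.1) where their Neumann series converge absolutely and can be differentiated termwise. Multiplying $F$ by a small parameter and continuing meromorphically in that parameter extends (2.1) to every point at which the sites $n-1,n,n+1$ are nonsingular.

From now on let $b=a^*$. We assign to each spectral point the velocity
$$
v(\mu)=-\frac{\operatorname{Re}\omega(\mu)}{\log|\mu|}\quad(|\mu|\ne1),\qquad v(\mu)=-2\operatorname{Re}(a^*\mu)\quad(|\mu|=1).
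$$
Let $\mathcal V$ be the compact set of velocities attained on the supports of $\rho,\bar\rho$ and on the spectra of $\Lambda,\bar\Lambda^{-1}$.

For real $c\notin\mathcal V$, let $S_c$ be the part of $S$ that moves faster than $c$. That is, we set $\rho$ and $\bar\rho$ to zero where $v<c$, and we keep only the spectral blocks of the triplets with $v>c$. This is again a data set, and it is nondegenerate if $S$ is.

**Theorem 3.4.** *Let $S$ be nondegenerate, $c\notin\mathcal V$ and $0<2\delta\le\operatorname{dist}(c,\mathcal V)$. For every $k$, the following hold for all sufficiently large $t$ and all $n$ with $|n-ct|\le\delta t$.*

(i) *If $S_c$ is admissible, the site $n$ is nonsingular and $|Q_n(t)|+|R_n(t)|\le t^{-k}$.*

(ii) *If $S_c$ is not admissible, then either some site $j\ge n$ is singular or $M_n(t)\ge t^k$.*

*For reflectionless data, $t^{\mp k}$ can be replaced by $\mathrm e^{\mp\gamma t}$ with some $\gamma>0$.*

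*Proof.* We apply Proposition 3.2 to the fixed data set $S_c$, whose matrices we denote by $\Lambda_c,\bar\Lambda_c$. Take
$$
p=\mu^n\mathrm e^{t\omega},\qquad E=p(\Lambda_c),\qquad \bar E=p(\bar\Lambda_c^{-1})^{-1}.
$$
For $h,\bar h$, take the functions (2.5) formed from the discarded part of $S(t)$. Then (3.8) is equivalent to the kernels of $S(t)$ at the site $n$. It remains to estimate $\varepsilon$.

Off the circle, $|p(\mu)|=|\mu|^{n-v(\mu)t}$. The exponent is at most $-\delta t$ at the retained eigenvalues and at least $\delta t$ at the discarded ones. Jordan blocks contribute only powers of $t$. Hence $|E^{-1}|$, $|\bar E^{-1}|$ and the discrete parts of $h,\bar h$ are exponentially small.

For $\mu=\mathrm e^{\mathrm i\theta}$, we have $|p|=1$ and $\partial_\theta\arg p=n-v(\mu)t$. The higher derivatives of the phase are $O(t)$. The Wiener norm is unchanged by the factor $\mu^n$ and is dominated by the $H^1$ norm, so $K=O(t)$.

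The function $\sigma$ of $S_c$ is smooth and supported where $v\ge c+2\delta$. In the integral defining $(p\sigma)[j]$ with $j\ge-J$, the derivative of the phase is therefore at most $-\delta t-j$. In the continuous part of $h[-j-1]$ with $j\ge0$, it is at least $\delta t+j$. Repeated integration by parts bounds both coefficients by $O((t+|j|)^{-r})$ for every $r$. The barred terms are treated in the same way.

Thus $\varepsilon=O(t^{-r})$ for every $r$, and $\varepsilon$ is exponentially small for reflectionless data. Proposition 3.2 and (2.9) give the assertions. $\square$

*Remarks.*

(i) For a multisoliton solution, $\mathcal V$ is finite, so the theorem covers every ray except the soliton lines. The subsets on which (1.1) must be imposed as $t\to+\infty$ are the sets $\{v>c\}$. Replacing $a$ by $-a$ gives the sets $\{v<c\}$ for $t\to-\infty$.

(ii) With arbitrary reflection, the theorem covers all but finitely many rays with $|c|>2|a|$. For $c>2|a|$, the set $S_c$ is reflectionless. Suppose that, along some sequence $t\to+\infty$, there are no singular sites and the $\ell^2$ norm is polynomially bounded. Then these sets $S_c$ are admissible, which for simple poles means (1.1). In this sense the expectation in [5] is correct for the solitons that outrun the radiation.

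### 3.5 Counterexamples and the complex conjugation reduction

Suppose that the potentials are supported on $n=0,1$ and that $Q_nR_n=R_nQ_n=O$. Two steps of (2.2) give
$$
A=I+\mu Q_1R_0,\qquad \bar A=I+\mu^{-1}R_1Q_0,\qquad B=-\mu^{-2}(R_1+\mu R_0).
$$

For $l=1$, take $Q_1=1$, $R_0=-2$ and $Q_0=R_1=0$. Then $A=1-2\mu$ and $\bar A=1$. These potentials are regular, with $N=1$ and $\bar N=0$. The rank condition in (1.1) fails.

The reduction $R_n=-Q_n^*$ corresponds to $\bar F=F^*$ [5], so it enforces the rank condition. The determinant conditions can still fail. For $l=2$, take
$$
Q_0=\begin{bmatrix}0&0\\2&0\end{bmatrix},\qquad Q_1=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad R_n=-Q_n .
$$
Then $A=\operatorname{diag}(1-2\mu,1)$ and $\bar A=\operatorname{diag}(1-2/\mu,1)$. The norming matrix $C_1$ is the residue of $BA^{-1}$ at $\mu_1=1/2$, which is $-Q_0$. The reduction gives $\bar C_1=4Q_0$. Since $Q_0^2=O$, both determinants in (1.1) vanish.

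Arbitrarily weak reflection is enough to make (1.1) neither necessary nor sufficient. Let $0<\tau<1$, $0<\lambda<1$ and $s>0$. Consider the reduced data
$$
\rho=\bar\rho=\operatorname{diag}(\tau,0),\qquad \Lambda=\bar\Lambda=\lambda,\qquad U=-\bar U=s\,[1\ \ 1]^T,\qquad \bar V=V .
$$
At each site, the GLM operator is an invertible operator plus $s$ times an operator of finite rank. Hence there are no singular sites for all but countably many $s$.

Here (1.1) reads $VU\ne0$. By (3.6), admissibility reads $VG^{-1}U\ne0$, where $G=\operatorname{diag}(1+\tau^2,1)$. Theorem 3.3 gives the following.

- For $V=[1\ \ {-1}]$, condition (1.1) fails and the potentials decrease rapidly.
- For $V=[1+\tau^2\ \ {-1}]$, condition (1.1) holds and the potentials are not polynomially bounded.

## 4 Localized solutions of the derivative NLS lattices

### 4.1 The space-discrete Gerdjikov–Ivanov system

The solution formulas in section 4 of [5] use two modifications of a data set $S$:
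$$
S^{(1)}:\ (\rho,V)\to\bigl((\mu^{-1}-1)\rho,\ (\Lambda^{-1}-I)V\bigr),\qquad
S^{(2)}:\ (\bar\rho,\bar V)\to\bigl((\mu^{-1}-1)\bar\rho,\ (\bar\Lambda-I)\bar V\bigr).
$$
The modified kernels are $F^{(1)}(m)=F(m-1)-F(m)$ and $\bar F^{(2)}(m)=\bar F(m+1)-\bar F(m)$. The Gerdjikov–Ivanov variables are
$$
Q_n=Q_n^{(1)},\qquad P_{n+1}=R_n^{(2)}.\tag{4.1}
$$

The two sets have the same $G=I+(\mu^{-1}-1)\bar\rho\rho$, the same $\bar G$, and the same spaces (3.2), with and without bars. They are therefore admissible simultaneously. In this section we assume that neither has singular sites.

We need the Miura relation of [5] without presupposing decay at $-\infty$. As in (2.10), substitution into (2.6) shows that
$$
\begin{aligned}
(x,y)\in\mathcal N_{n-1}^{(2)},\ x(\infty)=0\quad&\Rightarrow\quad\bigl((1-\mu)x,\ y\bigr)\in\mathcal N_n^{(1)},\\
(x,y)\in\mathcal N_n^{(1)},\ y(0)=0\quad&\Rightarrow\quad\bigl(x,\ (\mu^{-1}-1)y\bigr)\in\mathcal N_n^{(2)} .
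\end{aligned}
$$
Apply these rules to the second and first block rows of the normalized solutions, respectively. The values at $\infty$ and $0$ become $[-P_n\ \ I]$ and $[I\ \ Q_n]$.

From here on, all functions are evaluated at $\mu=1$. With $\alpha_n=X^{(1)}_{1,n}$ and $\beta_n=Y^{(2)}_{2,n-1}$, we obtain
$$
X^{(1)}_{2,n}=P_n\alpha_n,\qquad \beta_n=Y^{(1)}_{2,n}-P_nY^{(1)}_{1,n},\qquad \alpha_n=X^{(2)}_{1,n}+Q_nX^{(2)}_{2,n}.\tag{4.2}
$$
By Lemmas 2.1 and 2.2, $X_n^{(1)}$ has rank $l$, so $\alpha_n$ is invertible. Inserting (4.2) into (2.8) gives
$$
R_n^{(1)}=P_n-P_{n+1}+P_nQ_nP_{n+1},\tag{4.3}
$$
$$
\alpha_n=(I+Q_nP_{n+1})\alpha_{n+1},\qquad \beta_n=(I-P_nQ_n)\beta_{n+1}.\tag{4.4}
$$
Since $I-R_n^{(1)}Q_n=(I-P_nQ_n)(I+P_{n+1}Q_n)$ and $\beta_n\to I$ as $n\to+\infty$, the matrices $\beta_n$ are invertible too.

By (4.1), decay of the two pairs of Ablowitz–Ladik potentials implies decay of $(Q_n,P_n)$. Conversely, (4.3) shows that summability or polynomial boundedness passes from $(Q_n,P_n)$ to $(Q_n,R_n^{(1)})$. It also bounds $M_n$ for $S^{(1)}$ by a cubic polynomial in $\sum_{j\ge n}(|Q_j|^2+|P_j|^2)$.

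### 4.2 The space-discrete Kaup–Newell system

The Kaup–Newell variables in [5] are
$$
q_n=\alpha_{n+1}^{-1}Y^{(1)}_{1,n+1}-\alpha_n^{-1}Y^{(1)}_{1,n},\qquad
r_n=\beta_n^{-1}X^{(2)}_{2,n-1}-\beta_{n+1}^{-1}X^{(2)}_{2,n}.
$$
By (2.8), (4.2) and (4.4), these formulas become
$$
q_n=-\alpha_n^{-1}Q_n\beta_{n+1},\qquad r_n=\beta_n^{-1}P_n\alpha_n .
$$
Thus (4.4) can also be written as
$$
\alpha_{n+1}=\alpha_n(I+q_nr_{n+1}),\qquad \beta_{n+1}=\beta_n(I-r_nq_n).\tag{4.5}
$$

Suppose that either $(Q_n,P_n)$ or $(q_n,r_n)$ is square summable. Then the invertible factors in (4.4) or (4.5) differ from $I$ by a summable sequence, so $\alpha_n^{\pm1}$ and $\beta_n^{\pm1}$ are bounded. The two pairs then have comparable norms at every site. Combining this with subsection 4.1 and Theorems 3.3 and 3.4, we obtain the following result.

**Theorem 4.1.** *Suppose that $S^{(1)}$ and $S^{(2)}$ have no singular sites. The following are equivalent:*

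(i) *$S^{(1)}$ is admissible;*

(ii) *the Gerdjikov–Ivanov potentials $(Q_n,P_n)$ are rapidly decreasing;*

(iii) *the Kaup–Newell potentials $(q_n,r_n)$ are rapidly decreasing.*

*If $S^{(1)}$ is nondegenerate but not admissible, then $(Q_n,P_n)$ is not polynomially bounded and $(q_n,r_n)$ is not square summable. At times without singular sites, Theorem 3.4 holds for $(Q_n,P_n)$, with $S^{(1)}$ in place of $S$.*

## 5 Concluding remarks

We have described the range of the scattering map in the setting of [5], and we have shown that its defining condition separates rapid decay from superpolynomial growth. Applied to the part of the data that moves faster than a given ray, the same condition decides between decay along that ray and growth to its right. In the matrix case, the discrete and continuous data cannot be chosen independently, because the Wiener–Hopf factors of $I+\bar\rho\rho$ and $I+\rho\bar\rho$ enter the coupling between the bound states.

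Three cases are not covered. We have not treated spectral singularities, which are also excluded in [5]. For degenerate data, we have shown only that the potentials are not summable. Finally, Theorem 3.4 says nothing about rays that pass through the radiation, where the sums in (3.9) need not be small.
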